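\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\,{\rm d}}

\title[A Mean Value Estimate for Real Powers]{A Short Proof of a Mean Value Estimate for Non-Integer Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta>3$ be a non-integer and let $\kappa\geq 1$. Bhargava recently proved that
\[ \int_{-\kappa}^{\kappa}\Big|\sum_{X<x\leq 2X}e(\alpha x^{\theta})\Big|^{2r}\d\alpha\ll_{\epsilon}\kappa X^{2r-\theta+\epsilon} \]
for integers $r$ with $2r\geq\theta^2+9\theta^{3/2}$. We give a short proof, which works in the larger range $2r\geq\theta^2+9\theta^{4/3}$. It consists of two applications of one counting lemma. As in the original proof, the only deep input is Vinogradov's Mean Value Theorem.
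\end{abstract}

\maketitle

\section{Introduction}

Fix a non-integer $\theta>1$, and for $X\geq 1$ put
\[ g(\alpha)=\sum_{X<x\leq 2X}e(\alpha x^{\theta}). \]
The number of variables needed to treat Waring's problem with exponent $\theta$ by the circle method depends on the range of $r$ in which
\begin{equation}\label{eq:meanval}
\int_{-\kappa}^{\kappa}|g(\alpha)|^{2r}\d\alpha\ll\kappa X^{2r-\theta+\epsilon}\qquad(\kappa\geq 1).
\end{equation}
The work of Deshouillers \cite{Des} requires $r$ of order $\theta^3\log\theta$, and that of Arkhipov and Zhitkov \cite{AZ} requires $r$ of order $\theta^2\log\theta$. After the Main Conjecture in Vinogradov's Mean Value Theorem was settled \cite{BDG,WooCubic,WooNEC}, Poulias \cite{Pou} obtained \eqref{eq:meanval} for $\theta>2$ and $2r\geq(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)$. Bhargava \cite[Theorem 1.1]{Bha} then lowered the leading term from $4\theta^2$ to $\theta^2$, showing that $2r\geq\theta^2+9\theta^{3/2}$ suffices when $\theta>3$. We give a short proof of the following statement, which contains his.

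\begin{theorem}\label{thm:main}
If $\theta>3$ is not an integer and $2r\geq\theta^2+9\theta^{4/3}$, then \eqref{eq:meanval} holds.
\end{theorem}

This comes from choosing $n=\lfloor\theta^{2/3}\rfloor$ in the next result.

\begin{theorem}\label{thm:general}
Let $\theta>1$ be a non-integer, let $n$ be an integer with $1\leq n\leq\theta$, and put $k=\lfloor\theta+\theta/n\rfloor$. Then \eqref{eq:meanval} holds whenever
\[ 2r\geq k(k+1)+4n^2-2n+2. \]
\end{theorem}

In \cite{Bha}, the estimate \eqref{eq:meanval} is applied to the asymptotic formulas for the number of solutions of $|x_1^\theta+\cdots+x_s^\theta-\Lambda|<\tau$ and of $\lfloor x_1^\theta\rfloor+\cdots+\lfloor x_s^\theta\rfloor=N$. An application to thin bases appears in \cite{Bha2}. We are concerned here only with the estimate itself.

Several of our ingredients come from the papers above. Arkhipov and Zhitkov expand $x^\theta$ on a short interval and determine the resulting power sums one at a time. Poulias combines variables from an interval of length $X^{1/2}$ with one pair of unrestricted variables, and the case $n=1$ of Theorem \ref{thm:general} is essentially his argument. The idea of using intervals of length a small power of $X$, and paying for this with additional variables, is Bhargava's. He descends through nested intervals of lengths $X^{1/2},X^{1/3},\ldots,X^{1/n}$. At each stage he adjoins a polynomial equation and estimates an auxiliary system of inequalities.

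Our contribution is to replace this descent. The additional variables keep their full range, and all we ask of them is that the signed sum of their $\theta$th powers should not concentrate in any interval of length $X^{\theta-n}$. That is a coarser version of the theorem itself, so one lemma both supplies this hypothesis and exploits it. No nested intervals or auxiliary systems occur.

Section \ref{sec:prelim} records two standard lemmas, Section \ref{sec:meanval} proves the theorems, and Section \ref{sec:conc} comments on the lower order terms. We write $e(\alpha)=e^{2\pi i\alpha}$, and $\epsilon$ is an arbitrary positive number. Implicit constants may depend on $\theta$, $\epsilon$ and the fixed parameters $r,n,k$, but on nothing else.

\section{Preliminary Lemmas}\label{sec:prelim}

The first lemma is the usual comparison between mean values and inequalities; see \cite[Lemma 2.1]{Watt} and \cite[Lemma 3.2]{Pou}.

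\begin{lemma}\label{lem:fejer}
Let $u_1,\ldots,u_M$ be real numbers and put $F(\alpha)=\sum_i e(\alpha u_i)$. Let $D(I)$ be the number of pairs $(i,j)$ with $u_i-u_j\in I$. For every interval $I$ of length $\Delta>0$ one has, with absolute implicit constants,
\[ D(I)\ll\Delta\int_{-1/\Delta}^{1/\Delta}|F(\alpha)|^2\d\alpha\ll D([-\Delta/2,\Delta/2]). \]
\end{lemma}

\begin{proof}
The non-negative functions $K(\xi)=(\sin(\pi\xi)/(\pi\xi))^2$ and $W(\xi)=\max\{0,1-|\xi|\}$ are Fourier transforms of each other, and $K(\xi)\gg1$ for $|\xi|\leq1/2$. If $t$ is the midpoint of $I$, then
\[ D(I)\ll\sum_{i,j}K\Big(\frac{u_i-u_j-t}{\Delta}\Big)=\Delta\int_{\mathbb R}|F(\alpha)|^2e(-\alpha t)W(\Delta\alpha)\d\alpha\leq\Delta\int_{-1/\Delta}^{1/\Delta}|F(\alpha)|^2\d\alpha. \]
The last expression is in turn
\[ \ll\Delta\int_{\mathbb R}|F(\alpha)|^2K(\Delta\alpha/2)\d\alpha=2\sum_{i,j}W\Big(\frac{2(u_i-u_j)}{\Delta}\Big)\leq2D([-\Delta/2,\Delta/2]).\qedhere \]
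\end{proof}

The second is Vinogradov's Mean Value Theorem at the critical exponent.

\begin{lemma}\label{lem:vmvt}
Let $k\in\mathbb N$, $s=k(k+1)/2$ and $H\geq1$. Uniformly in the integers $h_1,\ldots,h_k$, the system
\begin{equation}\label{eq:vino}
\sum_{i=1}^{s}(z_i^j-z_{s+i}^j)=h_j\qquad(1\leq j\leq k)
\end{equation}
has $O(H^{s+\epsilon})$ solutions in integers $1\leq z_1,\ldots,z_{2s}\leq H$.
\end{lemma}

\begin{proof}
By orthogonality and the triangle inequality, the number of solutions is greatest when all $h_j$ vanish. In that case the bound is the Main Conjecture; see \cite[Theorem 1.1]{BDG} or \cite[Corollary 1.3]{WooNEC}.
\end{proof}

\section{Mean Value Estimates}\label{sec:meanval}

Write
\[ \sigma_r(\mathbf x)=\sum_{i=1}^{r}(x_i^\theta-x_{r+i}^\theta). \]
Let $N_r(\Delta)$ be the maximum, over closed intervals $I$ of length $\Delta$, of the number of integer tuples $\mathbf x\in(X,2X]^{2r}$ with $\sigma_r(\mathbf x)\in I$. Covering a long interval by short ones gives
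\begin{equation}\label{eq:cover}
N_r(\Delta')\ll(\Delta'/\Delta)N_r(\Delta)\qquad(\Delta'\geq\Delta).
\end{equation}
The values of $\sigma_r$ range over an interval of length about $X^\theta$, which suggests the following terminology.

\begin{definition}
For $r\in\mathbb N$ and $\lambda>0$, the pair $(r,\lambda)$ is \emph{uniform} if, for every $\epsilon>0$ and all $X\geq1$, one has $N_r(X^{\theta-\lambda})\ll X^{2r-\lambda+\epsilon}$.
\end{definition}

We want a uniform pair with $\lambda\geq\theta$. The next lemma increases $\lambda$ by adjoining variables from an interval of length $H=X^{1/(n+1)}$. Their power sums act like the digits of a number, with each successive digit saving a factor $H/X$. The first $n$ digits range over too few integers to be relied on, and the hypothesis supplies the saving in their place.

\begin{lemma}\label{lem:step}
Let $r,n,k\in\mathbb N$ with $n\leq k$, and put $s=k(k+1)/2$. If $(r,n)$ is uniform, then so is
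\[ \Big(r+s,\ \frac{(k+1)n}{n+1}\Big). \]
\end{lemma}

\begin{proof}
Put $H=X^{1/(n+1)}$, $\delta=H/X$ and $\Delta=X^\theta\delta^{k+1}$. Then $\delta^{n+1}=X^{-n}$ and $\delta H^n=1$, and we must show that
\begin{equation}\label{eq:goal}
N_{r+s}(\Delta)\ll X^{2r+2s+\epsilon}\delta^{k+1}.
\end{equation}

Divide the integers in $(X,2X]$ into $O(\delta^{-1})$ blocks $B$, each consisting of at most $H$ consecutive integers, and put $g_B(\alpha)=\sum_{y\in B}e(\alpha y^\theta)$. H\"older's inequality gives $|g|^{2s}\ll\delta^{1-2s}\sum_B|g_B|^{2s}$. Applying Lemma \ref{lem:fejer} first to $g^{r+s}$ and then to $g^rg_B^s$, we obtain
\begin{equation}\label{eq:holder}
N_{r+s}(\Delta)\ll\delta^{-2s}\max_B\,\Delta\int_{-1/\Delta}^{1/\Delta}|g(\alpha)|^{2r}|g_B(\alpha)|^{2s}\d\alpha\ll\delta^{-2s}\max_BS_B,
\end{equation}
where $S_B$ is the number of integer tuples $\mathbf x\in(X,2X]^{2r}$, $\mathbf y\in B^{2s}$ with
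\[ |\sigma_r(\mathbf x)+\sigma_s(\mathbf y)|\leq\Delta. \]

Fix $B$ and put $T=\min B-1$, so that $X/2\leq T\leq2X$. Given a solution counted by $S_B$, write $y_i=T+z_i$ with $1\leq z_i\leq H$, and define $h_1,\ldots,h_k$ by \eqref{eq:vino}. For $n\leq l\leq k$, expand each $(T+z_i)^\theta$ to order $l$ by Taylor's theorem. The constant terms cancel in $\sigma_s(\mathbf y)$, and both the remainders and $\Delta$ are $O(X^\theta\delta^{l+1})$. Hence
\begin{equation}\label{eq:taylor}
\sigma_r(\mathbf x)+\sum_{j=1}^{l}\binom{\theta}{j}T^{\theta-j}h_j\ll X^\theta\delta^{l+1}\qquad(n\leq l\leq k).
\end{equation}
None of the binomial coefficients vanishes, since $\theta$ is not an integer. We count the solutions by choosing the unknowns in the following order.
\begin{enumerate}
\item For each $j\leq n$ there are $O(H^j)$ choices of $h_j$, because $|h_j|\leq sH^j$.
\item Now \eqref{eq:taylor} with $l=n$ places $\sigma_r(\mathbf x)$ in a fixed interval of length $O(X^{\theta-n})$. By the hypothesis and \eqref{eq:cover}, there are $O(X^{2r+\epsilon}\delta^{n+1})$ choices of $\mathbf x$.
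\item For $l=n+1,\ldots,k$ in turn, \eqref{eq:taylor} places $h_l$ in a fixed interval of length $O(X^l\delta^{l+1})=O(\delta H^l)$. Since $\delta H^l\geq1$, there are $O(\delta H^l)$ choices of $h_l$.
\item Finally, Lemma \ref{lem:vmvt} leaves $O(H^{s+\epsilon})$ choices of $\mathbf z$, and so of $\mathbf y$.
\end{enumerate}
Multiplying these bounds, and using $1+2+\cdots+k=s$, we find that
\[ S_B\ll X^{2r+\epsilon}\delta^{k+1}H^{2s+\epsilon}. \]
Since $H/\delta=X$, inserting this in \eqref{eq:holder} gives \eqref{eq:goal} with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The numbers $x^\theta$ with $x\in(X,2X]\cap\mathbb Z$ are more than $X^{\theta-1}$ apart. Thus $N_1(X^{\theta-1})\ll X$, and $(1,1)$ is uniform.

Apply Lemma \ref{lem:step} with $(1,1,2n-1)$ in place of $(r,n,k)$. This shows that $(r_1,n)$ is uniform, where $r_1=1+n(2n-1)$. Apply it again to $(r_1,n,k)$, where $k=\lfloor\theta+\theta/n\rfloor\geq n$. This shows that $(r_2,\lambda)$ is uniform, where
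\[ 2r_2=k(k+1)+4n^2-2n+2\qquad\text{and}\qquad\lambda=\frac{(k+1)n}{n+1}>\theta. \]
For $\kappa\geq1$, Lemma \ref{lem:fejer} and \eqref{eq:cover} now give
\[ \frac1\kappa\int_{-\kappa}^{\kappa}|g(\alpha)|^{2r_2}\d\alpha\ll N_{r_2}(1/\kappa)\leq N_{r_2}(1)\ll X^{\lambda-\theta}N_{r_2}(X^{\theta-\lambda})\ll X^{2r_2-\theta+\epsilon}. \]
The bound $g(\alpha)\ll X$ extends this to every real $r\geq r_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t=\theta^{1/3}>1.44$ and $n=\lfloor t^2\rfloor$. Then $2\leq n\leq\theta$ and $n\geq\frac23t^2$, so the integer $k$ of Theorem \ref{thm:general} is at most $t^3+\frac32t$. Therefore
\[ k(k+1)+4n^2-2n+2\leq t^6+7t^4+t^3+\tfrac32t+\big(\tfrac94t^2-2\big). \]
We have $t^3\leq0.7t^4$ and $\frac32t\leq0.5t^4$. Also $\frac94t^2-2\leq0.8t^4$, because the quadratic $0.8u^2-\frac94u+2$ has no real root. The right hand side is thus at most $t^6+9t^4=\theta^2+9\theta^{4/3}$, and Theorem \ref{thm:general} applies.
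\end{proof}

\section{Concluding Remarks}\label{sec:conc}

For large $n$, the threshold in Theorem \ref{thm:general} is roughly $\theta^2+2\theta^2/n+4n^2$. The last term counts the variables used to reach the scale $X^{\theta-n}$. The descent in \cite{Bha} uses about $n^3/3$ variables instead, which accounts for the change of exponent from $3/2$ to $4/3$. Neither argument reaches $\theta^2+O(\theta)$, a possibility raised at the end of \cite{Bha}. We also say nothing about the conjecture made there on the auxiliary systems, since we do not use them.

Bhargava states two refinements of his theorem, both with thresholds of the form $\theta^2+a\theta^{3/2}+b\theta+c\theta^{1/2}$, where $a>2$, $b\geq6$ and $c>6$. These also follow from Theorem \ref{thm:general}. Let $\theta>3$, $w=\theta^{1/2}$ and $n=\lceil w\rceil\leq\theta$. The threshold in Theorem \ref{thm:general} is at most $\Phi(n)$, where
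\[ \Phi(y)=(\theta+\theta/y)(\theta+\theta/y+1)+4y^2-2y+2. \]
This function is convex for $y>0$, so $\Phi(n)\leq\max\{\Phi(w),\Phi(w+1)\}$. Using $\theta/(w+1)\leq w-3/5$, we have
\begin{align*}
\Phi(w)&=w^4+2w^3+6w^2-w+2,\\
\Phi(w+1)&\leq w^4+2w^3+4.8w^2+5.8w+3.76.
\end{align*}
As $w^2>3$, both are at most $w^4+2w^3+6w^2+6w$. Hence \eqref{eq:meanval} holds for $2r\geq\theta^2+2\theta^{3/2}+6\theta+6\theta^{1/2}$.

\end{document}
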